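\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}

\title{A pivoting approach to the analyticity of Lyapunov spectra of random matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
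By a theorem of Peres, the top Lyapunov exponent of a random product of
finitely many invertible matrices is analytic in the probabilities wherever
it is simple. We remove the hypotheses of simplicity and finite support: under
a first moment condition, the whole Lyapunov spectrum can be listed by analytic
functions of the law. The same is true for finitely many singular matrices with
algebraic or generic entries. It is false for arbitrary singular matrices: we
construct two $3\times3$ matrices whose top exponent is simple, continuous and
nowhere differentiable in the probability.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $A_1,\dots,A_m$ be invertible matrices, chosen independently with positive
probabilities $p_1,\dots,p_m$. Peres \cite{P91} proved that the top Lyapunov
exponent $\lambda_1$ of their product is a real analytic function of $p$ near
every point at which $\lambda_1>\lambda_2$. The problem considered here is what
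happens when the exponent is not simple, when the law is unbounded, or when the
matrices are singular.

It is useful to recall first how the classical argument works. The product acts
on projective space and defines a Markov operator $Q_p$ on H\"older functions.
When $\lambda_1$ is simple and the matrices act irreducibly, this action
contracts on average and $Q_p$ has a spectral gap. The gap persists for complex
$p$, and $\lambda_1$ is obtained as a uniform limit of polynomials on a complex
neighbourhood. Every hypothesis is used: invertibility defines the action,
bounds on the matrices and their inverses control the H\"older norms, and
simplicity produces the contraction.

We keep the polynomials but dispense with the operator. For a strongly
irreducible and proximal law $\nu$ we use the expansion
\begin{equation}\label{eq:intro}
\lambda_1(\nu)=\int\log\|g\|\,d\nu(g)+\sum_{n\ge2}\int
\log\frac{\|g_n\cdots g_1\|\,\|g_{n-1}\cdots g_2\|}
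{\|g_n\cdots g_2\|\,\|g_{n-1}\cdots g_1\|}\,d\nu^{\otimes n}.
\end{equation}
A pivoting argument shows that the $n$-th integrand is exponentially small
outside an event of exponentially small probability. This estimate needs no
moment and is stable in total variation, so the series converges for complex
measures close to $\nu$. Its tolerance of heavy tails then allows us to pass to
induced products, and in this way to reach multiple exponents and singular
matrices.

Write $\sigma_1(g)\ge\dots\ge\sigma_d(g)$ for the singular values of a
$d\times d$ matrix. The Lyapunov exponents of a stationary ergodic sequence
$(g_n)$ with $\E\log^+\|g_1\|<\infty$ are the almost sure limits
\[
\lambda_j=\lim_{n\to\infty}\frac1n\log\sigma_j(g_n\cdots g_1)\in[-\infty,\infty),
\qquad 1\le j\le d.
\]
The \emph{spectrum} is the list of these numbers, with multiplicity and without
regard to order. For invertible $g$ put
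$N(g)=1+\log\max(\|g\|,\|g^{-1}\|)$. If $G$ is a closed subgroup of
$\GL_d(\R)$, let $\cM(G)$ be the Banach space of complex Borel measures on $G$
with
\[
\|\mu\|_*:=\int N\,d|\mu|<\infty,
\]
and let $\cP(G)$ be the set of probability measures in $\cM(G)$. We call
$\mu\in\cP(G)$ \emph{Zariski dense} in $G$ if the semigroup generated by its
support is. The Zariski closure of a subsemigroup of $\GL_d(\R)$ is a group, so
every $\mu\in\cP(\GL_d(\R))$ is Zariski dense in exactly one Zariski closed
subgroup. Our first result concerns independent products.

\begin{mainthm}[Analyticity under a first moment]\label{thm:A}
Let $G$ be any Zariski closed subgroup of $\GL_d(\R)$. There are functions
$\gamma_1,\dots,\gamma_d\colon\cP(G)\to\R$ with the following properties.
\begin{enumerate}
\item For every $\mu\in\cP(G)$, the spectrum of the i.i.d.\ product with law
$\mu$ is $\gamma_1(\mu),\dots,\gamma_d(\mu)$.
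\item Every $\mu_0\in\cP(G)$ that is Zariski dense in $G$ has a neighbourhood
$\mathcal U$ in $\cM(G)$ such that each $\gamma_j$ extends from
$\mathcal U\cap\cP(G)$ to a holomorphic function on $\mathcal U$.
\end{enumerate}
\end{mainthm}

As in Rellich's theorem on symmetric matrices, the analytic branches may cross.
For example, the matrices $\mathrm{diag}(2,1)$ and $\mathrm{diag}(1,2)$ give
$\lambda_1=\max(p,1-p)\log2$. The weight $N$ cannot be omitted from the norm,
because $\sum_j\lambda_j=\int\log|\det g|\,d\mu$. Nor can one allow
perturbations outside $G$: the top exponent of $\mathrm{diag}(2,1/2)$ drops to
$0$ as soon as the rotation by $\pi/2$ receives positive mass.

We next allow Markov dependence and singular matrices. Fix a finite strongly
connected directed graph with edge set $\cE$; loops and multiple edges are
permitted. Let $\cT$ be the convex set of all $p\in(0,1]^{\cE}$ whose entries
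sum to $1$ over the edges leaving each vertex. Each edge $e$ carries a law
$\mu_e$ on real $d\times d$ matrices. We run the stationary chain with
transition probabilities $p$ and, whenever it crosses $e$, multiply on the left
by an independent sample of $\mu_e$. A graph with one vertex gives the i.i.d.\
case.

Call a finite family of matrices \emph{tame} if for every $\ep>0$ there is $C$
such that, for all $n$, every nonzero eigenvalue of every product of $n$ members
of the family has modulus at least
\begin{equation}\label{eq:tame}
\exp(-Ce^{\ep n}).
\end{equation}
All families with algebraic entries are tame, and so is almost every family with
prescribed ranks (Proposition~\ref{prop:tame}).

\begin{mainthm}[Analyticity for Markov and singular products]\label{thm:B}
Assume one of the following:
\begin{itemize}
\item[(I)] $\mu_e\in\cP(\GL_d(\R))$ for every $e$;
\item[(II)] $\mu_e=\delta_{A_e}$ for a tame family $(A_e)_{e\in\cE}$.
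\end{itemize}
Let $r=d$ in case (I), and let $r$ be the least rank of a product along a path
in case (II). There are real analytic functions $\gamma_1,\dots,\gamma_r$ on
$\cT$ such that, for every $p\in\cT$, the spectrum consists of
$\gamma_1(p),\dots,\gamma_r(p)$ and $d-r$ copies of $-\infty$.

In particular, for $k\le r$ the sum $\lambda_1+\dots+\lambda_k$ is the maximum
of finitely many real analytic functions on $\cT$, and it is analytic wherever
$\lambda_k>\lambda_{k+1}$. Moreover $\lambda_1,\dots,\lambda_r$ are all analytic
outside the zero set of a nonzero analytic function.
\end{mainthm}

One might expect that tameness serves only to keep the exponents finite. Our
last result shows that, without it, even a finite, simple and continuous
exponent need have no further smoothness.

\begin{mainthm}[Failure of analyticity]\label{thm:C}
There are real $3\times3$ matrices $A_0,A_1$ with the following property. If they
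are chosen independently with probabilities $p$ and $1-p$, then
$\lambda_1(p)>\lambda_2(p)=-\infty$ for all $p\in(0,1)$, and $\lambda_1$ is
continuous and nowhere differentiable on $(0,1)$. This pair satisfies
\eqref{eq:tame} with $\ep=\log2$.
\end{mainthm}

Analyticity of Lyapunov exponents goes back to Ruelle \cite{Ru}, who varied the
matrices in the presence of invariant cones; Cai, Duarte and Klein \cite{CDK}
extend that result to Banach spaces. For dependence on the probabilities, the
work closest to Theorem~\ref{thm:A} is that of Amorim, Dur\~aes and Melo
\cite{ADM}. They prove analyticity of $\lambda_1$ in total variation for laws on
a compact subset of $\GL_d(\R)$, and for Markov kernels, assuming
$\lambda_1>\lambda_2$ together with full support or quasi-irreducibility.
Explicit domains of analyticity are studied in \cite{P92,Th}, and quasi-periodic
versions in \cite{BST,Ta}; see also the overview in \cite{LV}. The extensions of
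Peres's theorem in \cite{ADM,BST,Ta,Th} assume invertibility, boundedness and a
gap in the spectrum. For finitely many invertible matrices with Zariski
connected closure, Theorem~\ref{thm:B} can be deduced from \cite{P91} and the
standard facts recalled in Section~\ref{sec:prelim}. The general case requires
unbounded laws, which appear after inducing even when one starts with finitely
many matrices.

For singular $2\times2$ matrices, renewal formulas for $\lambda_1$ and its
discontinuities as a function of the entries were studied by Lima and Rahibe
\cite{LR} and by Duarte, Dur\~aes, Graxinha and Klein \cite{DDGK}. We use the same
renewal idea in Sections~\ref{sec:markov} and~\ref{sec:example}. The pivoting
technique is due to Gou\"ezel \cite{Go}. P\'eneau \cite{Pen} developed it for
matrices and obtained exponential contraction without moment assumptions. We
need an estimate that is uniform in the law and in the two ends of the product,
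and we give a direct proof by counting cancellation patterns. The families of
almost rank one matrices used there are in the spirit of \cite{AMS}, and the
passage to the identity component and to highest weights follows \cite{BQ}.

\section{Preliminaries}\label{sec:prelim}

All vector spaces on which matrices act are real and Euclidean. For a vector $u$
and a linear form $f$, we denote by $uf$ the map $x\mapsto f(x)u$. A matrix is
\emph{proximal} if it has a unique eigenvalue of maximal modulus and this
eigenvalue is algebraically simple. The function $N$ satisfies $N\ge1$ and
$N(gh)\le N(g)+N(h)$. We use the facts that a uniformly convergent series of
continuous polynomials on a ball of a complex Banach space is holomorphic, and
that compositions of holomorphic maps are holomorphic.

We need two results on matrix products.
\begin{itemize}
\item[(F1)] If $\mu\in\cP(\GL_d(\R))$ is carried by block triangular matrices,
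then $\lambda_1(\mu)$ is the largest of the top exponents of the diagonal blocks
\cite{FK,He}. Applied to exterior powers, this shows that erasing the
off-diagonal blocks does not change the spectrum.
\item[(F2)] If a subsemigroup of $\GL_d(\R)$ acts strongly irreducibly and its
Zariski closure contains a proximal element, then the semigroup itself contains
a proximal element \cite{GM}; see also \cite[Chapter 6]{BQ}.
\end{itemize}
The next lemma is a form of the Cartan decomposition.

\begin{lemma}\label{lem:weights}
Let $H\subset\GL(V)$ be a Zariski closed and Zariski connected group acting
completely reducibly on $V$, and let $d=\dim V$. There are a Euclidean structure
on $V$, irreducible subrepresentations $(\pi_k,W_k)$, $1\le k\le s$, of exterior
powers of $V$, and real numbers $c_{jk}$ such that:
\begin{enumerate}
\item each group $\pi_k(H)$ contains a proximal element;
\item for every $h\in H$, the numbers $\log\sigma_j(h)$ are, up to order,
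\[
\sum_{k=1}^s c_{jk}\log\|\pi_k(h)\|,\qquad 1\le j\le d.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Mo} we can choose the Euclidean structure so that $H$ is stable under
transposition. Let $\mathfrak a$ be a maximal abelian space of symmetric elements
of the Lie algebra of $H$, and let $\mathfrak a^+$ be a closed Weyl chamber. Every
$h\in H$ is of the form $o\exp(\kappa(h))o'$, with $o,o'\in H$ orthogonal and
$\kappa(h)\in\mathfrak a^+$. If $\chi_1,\dots,\chi_d$ are the weights of
$\mathfrak a$ on $V$, listed with multiplicity, the logarithms of the singular
values of $h$ are the numbers $\chi_j(\kappa(h))$.

Pick $a_0$ in the interior of $\mathfrak a^+$ at which distinct weights take
distinct values, and number the weights so that
$\chi_1(a_0)\ge\dots\ge\chi_d(a_0)$. Let $d_1<\dots<d_s=d$ be the indices at which
a block of equal weights ends, and put $\omega_k=\chi_1+\dots+\chi_{d_k}$. Each
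$\chi_j$ is a linear combination of the $\omega_k$.

On $\bigwedge^{d_k}V$, the largest eigenvalue of $a_0$ is $\omega_k(a_0)$, and it
is simple. This space is an orthogonal sum of irreducible subrepresentations,
and the corresponding eigenline lies in one of them, say $W_k$. Then
$\pi_k(\exp a_0)$ is proximal. The eigenline is annihilated by the positive root
spaces, and it generates $W_k$ under the Lie algebra because $H$ is Zariski
connected. Thus every weight of $W_k$ is $\omega_k$ minus a sum of positive
roots. It follows that $\log\|\pi_k(h)\|=\omega_k(\kappa(h))$, which proves (2).
\end{proof}

\section{Building the pivots}\label{sec:pivots}

Let $W$ have dimension $m$. We say that a subsemigroup $\Gamma$ of $\GL(W)$ is
\emph{contracting} if it contains a proximal element and if, for all nonzero
$u\in W$ and $f\in W^*$, neither $\Gamma u$ nor $f\Gamma$ lies in a finite union
of proper subspaces. A probability measure is contracting if the semigroup
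generated by its support is. For $a,M,b\in\GL(W)$ define the cross-ratio
\[
\Delta(a,M,b)=\log\frac{\|aMb\|\,\|M\|}{\|aM\|\,\|Mb\|}.
\]
Both $\log(\|aMb\|/\|aM\|)$ and $\log(\|Mb\|/\|M\|)$ lie between
$-\log\|b^{-1}\|$ and $\log\|b\|$. Hence
\begin{equation}\label{eq:trivial}
|\Delta(a,M,b)|\le 2N(b).
\end{equation}
The aim of this section is the following estimate, in which no moment is assumed.

\begin{proposition}\label{prop:cross}
Let $\nu_0$ be a contracting probability measure whose support contains $\Id$.
There are $\eta,c,C>0$ with the following property. Let $\nu$ be a probability
measure on $\GL(W)$ with $\|\nu-\nu_0\|_{TV}<\eta$, and let $M_n$ have law
$\nu^{*n}$. Then, for all $a,b\in\GL(W)$ and $n\ge0$,
\[
\bbp\big(|\Delta(a,M_n,b)|>Ce^{-cn}\big)\le Ce^{-cn}.
\]
\end{proposition}

\subsection{Almost rank one factors}

Put $J=4\cdot10^4\,m$.

\begin{lemma}\label{lem:schottky}
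There are $\delta,\beta\in(0,1)$, $\eta>0$, an integer $\ell\ge1$, unit vectors
$u_j$, unit linear forms $f_j$ and open sets $U_j\subset\GL(W)$, for
$1\le j\le J$, such that:
\begin{enumerate}
\item $\big\|s/\|s\|-u_jf_j\big\|<\delta^2/8$ for all $s\in U_j$;
\item if $B$ is any nonzero matrix and $j,j'$ are independent and uniform in
$\{1,\dots,J\}$, each of the events
\[
\|Bu_j\|<\delta\|B\|,\qquad \|f_jB\|<\delta\|B\|,\qquad
|f_{j'}Bu_j|<\delta\|B\|
\]
has probability at most $\frac12 10^{-4}$;
\item $\nu^{*\ell}(U_j)\ge\beta$ for every $j$ and every probability measure
$\nu$ with $\|\nu-\nu_0\|_{TV}<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the semigroup generated by the support of $\nu_0$, and let
$h\in\Gamma$ be proximal. Then $h^{2k}/\|h^{2k}\|\to uf$ for a unit vector $u$
and a unit form $f$. Since $\Gamma$ is contracting, we can choose
$a_j,b_j\in\Gamma$ successively so that any $m$ of the vectors
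$u_j=a_ju/\|a_ju\|$ are independent, and so are any $m$ of the forms
$f_j=fb_j/\|fb_j\|$.

By compactness there is $\delta_0\in(0,1)$ such that, for every unit form $y$ and
unit vector $x$, each of the inequalities $|yu_j|<\delta_0$ and
$|f_jx|<\delta_0$ holds for fewer than $m$ indices $j$. Given $B$, choose a unit
form $y$ with $\|Bz\|\ge\|B\|\,|yz|$ for all $z$. Then
$\|Bu_j\|\ge\delta_0\|B\|$ outside an event of probability $m/J$. The same holds
for $\|f_jB\|$ by transposition. Given $j$, we also have
$|f_{j'}Bu_j|\ge\delta_0\|Bu_j\|$ outside an event of probability $m/J$. Thus (2)
holds with $\delta=\delta_0^2$.

Define $U_j$ by the inequality in (1). It contains $a_jh^{2k}b_j$ for large $k$.
As $\Id$ belongs to the support of $\nu_0$, there is one $\ell$ such that every
$U_j$ meets the support of $\nu_0^{*\ell}$. Now (3) follows from
$\|\nu^{*\ell}-\nu_0^{*\ell}\|_{TV}\le\ell\|\nu-\nu_0\|_{TV}$.
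\end{proof}

Fix $\nu$ as in (3). Let $(j_i,s_i)$, $1\le i\le k$, be independent pairs, where
$j_i$ is uniform and $s_i$ has law $\nu^{*\ell}(\,\cdot\mid U_{j_i})$. Write
$u(i)=u_{j_i}$ and $f(i)=f_{j_i}$. Fix arbitrary $a,b,w_0,\dots,w_k\in\GL(W)$ and
consider
\begin{equation}\label{eq:M}
M=w_ks_kw_{k-1}\cdots w_1s_1w_0.
\end{equation}
For $0\le i<l\le k+1$ put $B_{i,l}=w_{l-1}s_{l-1}\cdots s_{i+1}w_i$. This is the
part of the product lying strictly between $s_i$ and $s_l$.

\subsection{Removal of misaligned factors}

Start with $I=\{1,\dots,k\}$ and apply the following moves, according to any fixed
rule, until none is possible.
\begin{itemize}
\item[(P)] If $i<l$ are consecutive elements of $I$ and
$|f(l)B_{i,l}u(i)|<\delta\|B_{i,l}\|$, remove both $i$ and $l$.
\item[(R)] If $i=\min I$ and $\|f(i)Y\|<\delta\|Y\|$ for some
$Y\in\{B_{0,i},B_{0,i}b\}$, remove $i$.
\item[(L)] If $i=\max I$ and $\|Xu(i)\|<\delta\|X\|$ for some
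$X\in\{B_{i,k+1},aB_{i,k+1}\}$, remove $i$.
\end{itemize}
The indices that remain are called \emph{pivots}. Let $q$ be their number.

\begin{lemma}\label{lem:count}
We have $\bbp(q<k/2)\le2^{-k}$.
\end{lemma}

\begin{proof}
Give each index one of five labels: pivot, lower index of a (P) move, upper index
of a (P) move, removed by (R), removed by (L). When a pair is removed, all indices
between its members have already been removed. So the pairs are nested or
disjoint, and they are recovered from the labels by matching brackets. The
labelling therefore determines the set of moves performed.

Fix a possible labelling with $t$ moves, and fix one order in which these moves
can be performed. If the labelling occurs, the inequalities defining all $t$
moves hold. These inequalities do not depend on the order. Reveal the pairs
$(j_i,s_i)$ in the fixed order of removal. The matrices $B_{i,l}$, $X$ or $Y$ in
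each move involve only factors revealed earlier, and the one or two new indices
$j_i$ are independent of them. By Lemma~\ref{lem:schottky}(2), the inequality for
that move has conditional probability at most $10^{-4}$. Hence the labelling has
probability at most $10^{-4t}$.

If $q<k/2$, then $t\ge k/4$. Summing over labellings gives
$\bbp(q<k/2)\le5^k10^{-k}$.
\end{proof}

\subsection{Decay of the cross-ratio}

\begin{lemma}\label{lem:aligned}
Put $\ep_q=4\delta^{-2}2^{-q}$. If $\ep_q\le1/2$, then
$|\Delta(a,M,b)|\le8\ep_q$.
\end{lemma}

\begin{proof}
Let $i_1<\dots<i_q$ be the pivots. The cross-ratio is the alternating sum of the
four numbers $\log\|XSY\|$, where
\begin{gather*}
S=s_{i_q}B_{i_{q-1},i_q}\cdots B_{i_1,i_2}s_{i_1},\\
X\in\{B_{i_q,k+1},aB_{i_q,k+1}\},\qquad Y\in\{B_{0,i_1},B_{0,i_1}b\}.
\end{gather*}
Rescaling does not change this sum. We may thus assume that each $X$, each $Y$
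and each displayed factor of $S$ has norm one.

Suppose that $\|y\|\le2$ and $|f(i)y|\ge\delta/2$. By
Lemma~\ref{lem:schottky}(1),
\begin{equation}\label{eq:cone}
s_iy=t\,(u(i)+e),\qquad |t|\ge\delta/2,\quad\|e\|\le\delta/2.
\end{equation}
If $i<l$ are consecutive pivots, then (P) does not apply to them. So
$y'=B_{i,l}(u(i)+e)$ satisfies $\|y'\|\le2$ and $|f(l)y'|\ge\delta/2$, and
\eqref{eq:cone} can be iterated. Since (R) does not apply, we can start with
$y=Yx$ for a suitable unit vector $x$. Since (L) does not apply, at the last step
$\|X(u(i_q)+e)\|\ge\delta/2$. We obtain
\[
\|S\|\ge\|XSY\|\ge(\delta/2)^{q+1}.
\]
On the other hand, $\sigma_2(s_i)\le\delta^2/8$, so
$\sigma_1(S)\sigma_2(S)=\|\bigwedge^2S\|\le(\delta^2/8)^q$. Let $S_1$ be a rank
one matrix with $\|S-S_1\|=\sigma_2(S)$. Then
\[
\frac{\|X(S-S_1)Y\|}{\|XSY\|}\le(\delta^2/8)^q(2/\delta)^{2q+2}=\ep_q,
\]
and therefore $\big|\log\|XSY\|-\log\|XS_1Y\|\big|\le2\ep_q$. Finally, if
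$S_1=uf$, then $\|XS_1Y\|=\|Xu\|\,\|fY\|$. The alternating sum of the four numbers
$\log\|XS_1Y\|$ is thus zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
Let $\nu_S=J^{-1}\sum_j\nu^{*\ell}(\,\cdot\mid U_j)$. By
Lemma~\ref{lem:schottky}(3), $\nu^{*\ell}=\beta\nu_S+(1-\beta)\nu'$ for a
probability measure $\nu'$. Realize $M_n$ as a product of
$n'=\lfloor n/\ell\rfloor$ independent factors of law $\nu^{*\ell}$ and an
independent remainder. Draw each of the $n'$ factors from $\nu_S$ with
probability $\beta$, and from $\nu'$ otherwise. The number $k$ of factors drawn
from $\nu_S$ is at least $\beta n'/2$ outside an event of probability
$e^{-\beta n'/8}$.

Condition on the positions of these $k$ factors and on the values of all the
others. Then $M_n$ has the form \eqref{eq:M}. By Lemmas~\ref{lem:count}
and~\ref{lem:aligned}, for large $n$,
\[
\bbp\big(|\Delta(a,M_n,b)|>32\,\delta^{-2}\,2^{-\beta n'/4}\big)
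\le e^{-\beta n'/8}+2^{-\beta n'/2}.
\]
The constants do not depend on $\nu$, $a$ or $b$. Small values of $n$ are covered
by enlarging $C$.
\end{proof}

\section{Regularity of the top exponent}

\begin{proposition}\label{prop:top}
Let $\nu_0\in\cP(\GL(W))$ be contracting. There is a holomorphic function on a
neighbourhood of $\nu_0$ in $\cM(\GL(W))$ that equals $\lambda_1(\nu)$ at every
probability measure $\nu$ in this neighbourhood.
\end{proposition}

\begin{proof}
The affine map $\nu\mapsto\frac12(\nu+\delta_{\Id})$ halves $\lambda_1$ and
preserves the contracting property. So we may assume that the support of $\nu_0$
contains $\Id$. Put $\varphi_1(g)=\log\|g\|$ and
\[
\varphi_n(g_1,\dots,g_n)=\Delta(g_n,\,g_{n-1}\cdots g_2,\,g_1),\qquad n\ge2,
\]
the empty product being $\Id$. By \eqref{eq:trivial}, $|\varphi_n|\le2N(g_1)$.
Hence $F_n(\nu)=\int\varphi_n\,d\nu^{\otimes n}$ is a continuous homogeneous
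polynomial on $\cM(\GL(W))$.

Let $\eta,c,C$ be given by Proposition~\ref{prop:cross}. Choose $\ep\in(0,1/2)$
with $2\ep<\eta$ and $(1+\ep)e^{-c}<1$, and let $\nu$ be a complex measure with
$\|\nu-\nu_0\|_*<\ep$. Write $|\nu|=t\bar\nu$ with $\bar\nu$ a probability
measure. Then
\[
|t-1|<\ep,\qquad\|\bar\nu-\nu_0\|_{TV}<2\ep,\qquad
\|\bar\nu\|_*\le2\|\nu_0\|_*+1.
\]
Apply Proposition~\ref{prop:cross} to $\bar\nu$, conditionally on $g_1$ and
$g_n$, and use \eqref{eq:trivial} on the exceptional event. For $n\ge2$ this gives
\[
|F_n(\nu)|\le t^n\int|\varphi_n|\,d\bar\nu^{\otimes n}
\le(1+\ep)^n\,Ce^{-c(n-2)}\big(1+2\|\bar\nu\|_*\big).
\]
So $F=\sum_{n\ge1}F_n$ converges uniformly on the ball and is holomorphic there.

Suppose that $\nu$ is a probability measure in the ball. Put $a_0=0$ and
$a_n=\int\log\|g\|\,d\nu^{*n}$. Then $F_1(\nu)=a_1$ and
$F_n(\nu)=a_n-2a_{n-1}+a_{n-2}$ for $n\ge2$. The $n$-th partial sum of the series
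is therefore $a_n-a_{n-1}$, and $F(\nu)=\lim a_n/n=\lambda_1(\nu)$. This is the
expansion \eqref{eq:intro}.
\end{proof}

\section{Regularity of the whole spectrum}

Let $G$ be Zariski closed, with Zariski identity component $G^\circ$. The group
$\mathsf F=G/G^\circ$ is finite, and the cosets of $G^\circ$ are open in $G$ for
both the Zariski and the usual topology.

\subsection{Inducing on the identity component}

For $\mu\in\cP(G)$, let $\tau$ be the first $n\ge1$ with
$g_n\cdots g_1\in G^\circ$, and let $\mu^\circ$ be the law of $g_\tau\cdots g_1$.
By Kac's formula, $\E\tau$ is the order of the subgroup of $\mathsf F$ generated
by the image of the support of $\mu$. Wald's identity and the subadditivity of $N$
give $\mu^\circ\in\cP(G^\circ)$. The law of large numbers for the successive
return times gives
\begin{equation}\label{eq:abramov}
\lambda_j(\mu^\circ)=\E\tau\cdot\lambda_j(\mu),\qquad1\le j\le d.
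\end{equation}

\begin{lemma}\label{lem:induce}
Let $\mu_0\in\cP(G)$ be Zariski dense in $G$. Then $\mu_0^\circ$ is Zariski dense
in $G^\circ$. For probability measures near $\mu_0$ we have
$\E\tau=|\mathsf F|$, and $\mu\mapsto\mu^\circ$ extends to a holomorphic map from
a neighbourhood of $\mu_0$ in $\cM(G)$ to $\cM(G^\circ)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the semigroup generated by the support of $\mu_0$, and let
$R_n\subset G^n$ be the open set $\{\tau=n\}$. If a sequence in $R_n$ has all its
terms in the support of $\mu_0$, its product lies in the support of
$\mu_0^\circ$. Every element of $\Gamma\cap G^\circ$ is a product of such
products, and $\Gamma\cap G^\circ$ is Zariski dense in $G^\circ$. This proves the
first claim. The cosets charged by $\mu_0$ generate $\mathsf F$, and they are also
charged by all nearby measures. This proves the second.

For complex $\mu$, let $\mu_n^\circ$ be the image of
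$\mathbf 1_{R_n}\mu^{\otimes n}$ under multiplication. It is a continuous
polynomial in $\mu$ with values in $\cM(G^\circ)$. Consider the nonnegative matrix
\[
Q_\mu(x,y)=|\mu|(yx^{-1}),\qquad x,y\in\mathsf F\setminus\{1\}.
\]
The walk induced by $\mu_0$ on $\mathsf F$ is irreducible, so $Q_{\mu_0}$ has
spectral radius less than $1$. By continuity, $\|Q_\mu^n\|\le C\vartheta^n$ for
some $\vartheta\in(0,1)$, uniformly on a ball around $\mu_0$.

A sequence in $R_n$ describes a path in $\mathsf F$ that avoids $1$ except at its
ends. Splitting this path at its $i$-th step, we get
$\int_{R_n}N(g_i)\,d|\mu|^{\otimes n}\le C'\vartheta^n$, uniformly in $i$ and on
the ball. Thus $\|\mu_n^\circ\|_*\le C'n\vartheta^n$, and $\sum_n\mu_n^\circ$ is
the required extension.
\end{proof}

\subsection{Labelling the exponents}

Choose a composition series of $\R^d$ under $G$. Let $V$ be the direct sum of the
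successive quotients, and let $\rho\colon G\to\GL(V)$ be the resulting
representation. It is completely reducible. By Clifford's theorem, so is its
restriction to the normal subgroup $G^\circ$. Thus Lemma~\ref{lem:weights} applies
to the Zariski closure $H$ of $\rho(G^\circ)$. With the notation of that lemma,
put $\rho_k=\pi_k\circ\rho$ on $G^\circ$ and define
\begin{equation}\label{eq:gamma}
\gamma_j(\mu)=\frac1{\E\tau}\sum_{k=1}^sc_{jk}\,
\lambda_1\big((\rho_k)_*\mu^\circ\big),\qquad\mu\in\cP(G).
\end{equation}
Since $\rho_k$ is built from quotients, subspaces and exterior powers,
$N(\rho_k(g))\le CN(g)$. So $(\rho_k)_*$ is a bounded linear map from
$\cM(G^\circ)$ to $\cM(\GL(W_k))$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By (F1), the measures $\mu^\circ$ and $\rho_*\mu^\circ$ have the same spectrum.
Apply Lemma~\ref{lem:weights}(2) to a product of $n$ independent samples of
$\rho_*\mu^\circ$, divide by $n$, and let $n\to\infty$. Together with
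\eqref{eq:abramov}, this proves (1).

Let $\mu_0$ be Zariski dense in $G$, and let $\Gamma^\circ$ be the semigroup
generated by the support of $\mu_0^\circ$. By Lemma~\ref{lem:induce},
$\rho(\Gamma^\circ)$ is Zariski dense in $H$. For a nonzero $u\in W_k$ and a
proper subspace $U\subset W_k$, the set $\{h\in H:\pi_k(h)u\in U\}$ is Zariski
closed, and it is proper because $\pi_k$ is irreducible. As $H$ is an irreducible
variety, finitely many such sets cannot cover $\rho(\Gamma^\circ)$. Hence
$\rho_k(\Gamma^\circ)u$ does not lie in a finite union of proper subspaces. The
same argument applies to linear forms.

In particular, $\rho_k(\Gamma^\circ)$ acts strongly irreducibly. It contains a
proximal element by (F2) and Lemma~\ref{lem:weights}(1). So
$(\rho_k)_*\mu_0^\circ$ is contracting. Statement (2) now follows from
\eqref{eq:gamma}, Lemma~\ref{lem:induce} and Proposition~\ref{prop:top}.
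\end{proof}

\section{Markov and singular products}\label{sec:markov}

\subsection{Tame families}

\begin{proposition}\label{prop:tame}
A finite family of real $d\times d$ matrices is tame in each of the following
cases:
\begin{enumerate}
\item all the matrices are invertible;
\item all the entries are algebraic numbers;
\item the entries are fixed polynomials with integer coefficients in a parameter
$t\in\R^s$, and $t$ lies outside a set of Lebesgue measure zero.
\end{enumerate}
In particular, for any $r_e\le d$, the family $A_e=X_eY_e$ is tame for almost all
matrices $X_e$ of size $d\times r_e$ and $Y_e$ of size $r_e\times d$.
\end{proposition}

\begin{proof}
The eigenvalues of a product of $n$ matrices have modulus at most $C^n$. Up to
sign, the product of the nonzero ones is a coefficient of the characteristic
polynomial. It is therefore enough to show that this coefficient has modulus at
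least $e^{-Cn^3}$. In case (1) it is the determinant, and the claim is clear.

In case (2), choose a positive integer $D$ whose product with every entry is an
algebraic integer. Any coefficient, multiplied by $D^{nd}$, is an algebraic
integer in a fixed number field, and its conjugates have modulus at most $C^n$.
If it is nonzero, its norm is at least $1$ in modulus. So the coefficient has
modulus at least $C_1^{-n}$.

In case (3), products of length $n$ give at most $C^n$ coefficients $Q(t)$. They
are integer polynomials of degree at most $D=C_2n$. Fix a cube $K=[-R,R]^s$ with
$R\ge1$. If $Q\ne0$, then $\sup_K|Q|\ge2^{-D}$. To see this, substitute
$t_i=\cos x_i$ and take the Fourier coefficient corresponding to a monomial of
highest total degree. The Remez-type inequality of \cite{BG} states that
\[
\sup_K|Q|\le\big(4s|K|/|Z|\big)^D\sup_Z|Q|
\]
for every measurable $Z\subset K$ of positive measure. Consequently
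\[
\big|\{t\in K:|Q(t)|<e^{-n^3}\}\big|\le8s|K|\,e^{-n^2/C_2}.
\]
The Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Building an invertible product}

We work in the setting of Theorem~\ref{thm:B}. For a path $w=e_1\cdots e_n$, write
$|w|=n$, $p^w=p_{e_1}\cdots p_{e_n}$ and $A_w=A_{e_n}\cdots A_{e_1}$. In case (I),
the factors of $A_w$ are independent with laws $\mu_{e_i}$. If $r=0$, the chain
almost surely traverses a path with zero product, and all the exponents are
$-\infty$. Assume from now on that $r\ge1$.

Choose a closed path $w_0$, based at a vertex $o$, such that $A_{w_0}$ has rank
$r$. This is possible because a path of minimal rank can be extended to a closed
one. Let $E$ be the image of $A_{w_0}$; in case (I), $E=\R^d$. Start the chain at
$o$ and stop it the first time its last $|w_0|$ edges form $w_0$. The set $\cW$
of paths obtained in this way does not depend on $p\in\cT$, and $w\in\cW$ has
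probability $p^w$. The stopping time has an exponential tail, since from any
vertex the chain traverses $w_0$ within a bounded time with probability bounded
below.

Every $w\in\cW$ is closed and ends with $w_0$. By minimality of $r$, the image of
$A_w$ is $E$, and $A_wA_{w_0}$ has rank $r$. Thus
\[
B_w:=A_w|_E\in\GL(E).
\]
Let $\nu_w$ be the law of $B_w$, which is a Dirac mass in case (II).

\begin{lemma}\label{lem:moment}
For every $\ep>0$ there is $C$ such that $\|\nu_w\|_*\le Ce^{\ep|w|}$ for all
$w\in\cW$.
\end{lemma}

\begin{proof}
In case (I), $\|\nu_w\|_*\le|w|\max_e\|\mu_e\|_*$. In case (II), the eigenvalues
of $B_w$ are the nonzero eigenvalues of $A_w$. So
$|\det B_w|\ge\exp(-rCe^{\ep|w|})$ by \eqref{eq:tame}. The claim follows from
$\|B_w\|\le C^{|w|}$ and $\|B_w^{-1}\|\le\|B_w\|^{r-1}/|\det B_w|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Define
\[
\nu(z)=\sum_{w\in\cW}z^w\nu_w,\qquad T(z)=\sum_{w\in\cW}|w|\,z^w.
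\]
Given $p\in\cT$, choose $\ep>0$ with $\sum_wp^we^{2\ep|w|}<\infty$. By
Lemma~\ref{lem:moment}, both series converge uniformly on the polydisc
$\{z\in\C^{\cE}:|z_e|<e^\ep p_e\text{ for all }e\}$, the first in the norm
$\|\cdot\|_*$. The probability measures $\nu(p)$, $p\in\cT$, have the same
support, which carries every $\nu_w$. They are therefore Zariski dense in one
and the same Zariski closed group $G\subset\GL(E)$, and $\nu(z)\in\cM(G)$. If
$\gamma_1^G,\dots,\gamma_r^G$ are the functions of Theorem~\ref{thm:A} for this
group, then
\[
\gamma_j(p):=\gamma_j^G(\nu(p))/T(p)
\]
is real analytic on $\cT$.

The vertex $o$ has positive stationary probability, so the exponents can be
computed for the chain started at $o$. By the strong Markov property, its
trajectory is a concatenation of independent paths
$w^{(1)},w^{(2)},\ldots\in\cW$, each with law $(p^w)$. The product along the
first $k$ of them is
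\[
B_{w^{(k)}}\cdots B_{w^{(2)}}A_{w^{(1)}},
\]
and $A_{w^{(1)}}$ maps $\R^d$ onto $E$. The first $r$ singular values of this
product agree with those of $B_{w^{(k)}}\cdots B_{w^{(2)}}$ up to factors bounded
above and below independently of $k$. The remaining singular values are zero.
Since $(|w^{(1)}|+\dots+|w^{(k)}|)/k\to T(p)$ almost surely, the spectrum is as
stated.

Finally, $\lambda_1+\dots+\lambda_k$ is the maximum of $\sum_{j\in S}\gamma_j$ over
the $k$-element sets $S$. Where $\lambda_k>\lambda_{k+1}$, the maximizing set is
locally constant. The order of all the $\gamma_j$ is locally constant off the
zeros of the product of those differences $\gamma_i-\gamma_j$ that do not vanish
identically. This product is not identically zero, because $\cT$ is connected.
\end{proof}

\section{A nowhere differentiable exponent}\label{sec:example}

\subsection{The matrices}

Let $R_t$ be the rotation of $\R^2$ by the angle $\pi t$. Define linear maps
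\begin{align*}
\iota_0(x,y)&=(x,y,0),&\Pi_0(x,y,z)&=(x-z,y),\\
\iota_1(x,y)&=(x,y,x),&\Pi_1(x,y,z)&=(x,y).
\end{align*}
For $\theta=(\theta_0,\theta_1)\in\R^2$, put $A_i=\iota_iR_{\theta_i}\Pi_i$ for
$i=0,1$. We have
\[
\Pi_0\iota_0=\Pi_1\iota_1=\Pi_1\iota_0=\Id,\qquad\Pi_0\iota_1(x,y)=(0,y).
\]
Thus a product of these matrices is a product of rotations, with a projection on
the second axis inserted whenever the symbol $1$ is followed in time by $0$. In
particular $A_0A_1$ has rank one, and $\lambda_2=\lambda_3=-\infty$.

Between two successive projections the symbols form a block $0^a1^b$. We index
blocks by pairs $v=(a,b)$ of positive integers and write
\[
|v|=a+b,\qquad m_v(p)=p^a(1-p)^b,\qquad
L_\theta(v)=-\log|\cos\pi\langle v,\theta\rangle|\in[0,\infty].
\]
Once a projection has occurred, the norm of the product equals the product of the
numbers $e^{-L_\theta(v)}$ over the completed blocks, up to a factor between $1$
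and $2$. The blocks are independent with law $m_v(p)$ and mean length
$1/(p(1-p))$. By the law of large numbers,
\begin{equation}\label{eq:formula}
\lambda_1(p)=-p(1-p)\,\Phi_\theta(p),\qquad
\Phi_\theta(p):=\sum_vL_\theta(v)\,m_v(p).
\end{equation}

\subsection{Adding one resonance}

Call $\theta$ \emph{Diophantine} if there is $c>0$ such that
\[
\mathrm{dist}\big(\langle v,\theta\rangle,\tfrac12+\Z\big)\ge c|v|^{-3}
\quad\text{for all }v.
\]
Almost every $\theta$ is Diophantine by the Borel--Cantelli lemma. For such
$\theta$ we have $L_\theta(v)\le C+3\log|v|$, so $\Phi_\theta$ is continuous on
$(0,1)$. For a compact interval $K\subset(0,1)$ and a function $D$ of $v$, set
\[
\|D\|_K=\sup_{p\in K}\sum_v|D(v)|\,m_v(p).
\]

Fix $s\in(0,1)$. For a large prime $n$, put
$v_n=(\lfloor sn\rfloor,n-\lfloor sn\rfloor)$ and $M_n=\max_{[0,1]}m_{v_n}$. The
vector $v_n$ is primitive, and $M_n\to0$. The function $m_{v_n}/M_n$ takes values
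in $[0,1]$. It equals $e^{-n\mathcal D(p)}$, where $\mathcal D(p)$ is the relative
entropy of the Bernoulli law of parameter $\lfloor sn\rfloor/n$ with respect to
that of parameter $p$. Hence
\begin{equation}\label{eq:bump}
\frac{m_{v_n}(s)}{M_n}\to1,\qquad
\frac{m_{v_n}}{M_n}\to0\ \text{ uniformly outside every neighbourhood of }s.
\end{equation}

\begin{lemma}\label{lem:bump}
Let $\theta$ be Diophantine, $h>0$, $s\in(0,1)$, and let $K\subset(0,1)$ be a
compact interval. There are Diophantine vectors $\theta^{(n)}$, indexed by large
primes, such that $\theta^{(n)}\to\theta$ and
\[
\Big\|L_{\theta^{(n)}}-L_\theta-\frac h{M_n}\mathbf 1_{\{v_n\}}\Big\|_K\to0.
\]
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $n$. Write $v_n=(a,b)$ and
$t=e^{-h/M_n}$. Choose $y\in[0,1]$ with
$\langle v_n,\theta\rangle+y\in\frac12+\Z$. Let $\xi$ and $\zeta$ be independent
and uniform on $[t,2t]$ and $[0,1]$ respectively, and put
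\[
\theta'=\theta+\frac{y+\xi}a\,(1,0)+\frac\zeta{n^2}\,(b,-a).
\]
The law of $\theta'$ is absolutely continuous, so $\theta'$ is almost surely
Diophantine. Also $\|\theta'-\theta\|\le C/n$ and
$\langle v_n,\theta'\rangle\in\frac12+\xi+\Z$. It is enough to show that the norm
in the statement, with $\theta'$ in place of $\theta^{(n)}$, tends to $0$ in
expectation.

There is $\varrho<1$ such that $m_v\le\varrho^{|v|}$ on $K$ for all $v$. We will
also use that, for $X$ uniform on an interval of length $l$,
\begin{equation}\label{eq:logcos}
\E\big(-\log|\cos\pi X|\big)\le C+\log^+(1/l).
\end{equation}

Suppose first that $|v|\le n^{1/5}$. Then
$|\langle v,\theta'-\theta\rangle|\le Cn^{-4/5}$, while
$\langle v,\theta\rangle$ is at distance at least $cn^{-3/5}$ from $\frac12+\Z$.
So $|L_{\theta'}(v)-L_\theta(v)|\le Cn^{-1/5}$, and these terms contribute
$O(n^{-1/5})$.

The sum of $L_\theta(v)\varrho^{|v|}$ over $|v|>n^{1/5}$ tends to $0$. It remains
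to treat $L_{\theta'}(v)$ in this range, and there are three cases.
\begin{itemize}
\item If $v=v_n$, then $L_{\theta'}(v)=-\log\sin\pi\xi=h/M_n+O(1)$. After
subtraction of $h/M_n$, this term contributes $O(M_n)$.
\item If $v=jv_n$ with $j\ge2$, then modulo $1$ the variable
$\langle v,\theta'\rangle$ is uniform on an interval of length $jt$. By
\eqref{eq:logcos}, $\E L_{\theta'}(v)\le C+h/M_n$. As $m_v\le M_n^j$, these terms
contribute $O(M_n)$ in expectation.
\item Otherwise $v$ is not parallel to the primitive vector $v_n$. The
coefficient of $\zeta$ in $\langle v,\theta'\rangle$ then has modulus at least
$n^{-2}$. Conditioning on $\xi$ and using \eqref{eq:logcos}, we get
$\E L_{\theta'}(v)\le C+2\log n\le C+10\log|v|$. The sum of these bounds against
$\varrho^{|v|}$, over $|v|>n^{1/5}$, tends to $0$.\qedhere
\end{itemize}
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
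Put $h_k=100^{-k}$ and $K_k=[\frac1{k+2},1-\frac1{k+2}]$ for $k\ge1$. We construct
Diophantine vectors $\theta^k$ inductively, starting from any Diophantine
$\theta^0$, and abbreviate $L_k=L_{\theta^k}$ and $\Phi_k=\Phi_{\theta^k}$.

Given $\theta^{k-1}$, choose $\delta_k\in(0,h_k/k)$ so small that $\Phi_{k-1}$
varies by at most $h_k/10$ on every subinterval of $K_k$ of length $\delta_k$.
Call the points $i\delta_k\in K_k$, $i\in\Z$, \emph{even} or \emph{odd} grid
points according to the parity of $i$. Apply Lemma~\ref{lem:bump} successively at
each even grid point $s$, with $h=h_k$ and $K=K_k$, each time taking $n$ large
enough. By \eqref{eq:bump}, we obtain a Diophantine $\theta^k$ such that
\begin{equation}\label{eq:step}
\|\theta^k-\theta^{k-1}\|\le h_k,\qquad\|L_k-L_{k-1}\|_{K_k}\le2h_k,
\end{equation}
while $\Phi_k-\Phi_{k-1}\ge0.9\,h_k$ at even grid points and
$|\Phi_k-\Phi_{k-1}|\le0.1\,h_k$ at odd ones. For adjacent grid points $x,x'$ it
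follows that
\begin{equation}\label{eq:osc}
|\Phi_k(x)-\Phi_k(x')|\ge0.7\,h_k.
\end{equation}

Let $\theta=\lim\theta^k$. For each $v$, the map $\theta\mapsto L_\theta(v)$ is
continuous with values in $[0,\infty]$, so $L_k(v)\to L_\theta(v)$. By
\eqref{eq:step} and Fatou's lemma,
\[
\sup_{K_k}|\Phi_\theta-\Phi_k|\le\|L_\theta-L_k\|_{K_k}
\le2\sum_{j>k}h_j\le0.1\,h_k.
\]
Thus $\Phi_\theta$ is finite and continuous on $(0,1)$. By \eqref{eq:osc},
\[
|\Phi_\theta(x)-\Phi_\theta(x')|\ge h_k/2\ge k\delta_k/2
\]
for adjacent grid points of stage $k$. For all large $k$, any given $p\in(0,1)$
lies between two such points. If $\Phi_\theta$ were differentiable at $p$, the
left-hand side would be $O(\delta_k)$ for these two points. So $\Phi_\theta$ is
nowhere differentiable, and by \eqref{eq:formula} the same holds for $\lambda_1$.

It remains to check the bound on eigenvalues. The nonzero eigenvalues of powers
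of $A_0$ or $A_1$ have modulus one. Any other word of length $n$ is, after a
cyclic permutation, a concatenation of blocks $v^1,\dots,v^l$. Cyclic permutations
preserve nonzero eigenvalues, so the only one is
$\prod_i\cos\pi\langle v^i,\theta\rangle$. By \eqref{eq:formula},
$L_\theta(v)\le\Phi_\theta(1/2)\,2^{|v|}$. Since $\sum_i2^{|v^i|}\le2^n$, this
eigenvalue has modulus at least $\exp(-\Phi_\theta(1/2)\,2^n)$.
\end{proof}

\begin{remark}
For Diophantine $\theta$, the same computation shows that the pair $(A_0,A_1)$ is
tame. Theorems~\ref{thm:B} and~\ref{thm:C} thus describe the generic and the
exceptional behaviour within one two-parameter family. Theorem~\ref{thm:B} does
not cover non-atomic laws on singular matrices, for which the renewal
construction of Section~\ref{sec:markov} is not available.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMS} H. Abels, G. A. Margulis and G. A. Soifer, \emph{Semigroups
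containing proximal linear maps}, Israel J. Math. 91 (1995), 1--30.

\bibitem{ADM} A. Amorim, M. Dur\~aes and A. Melo, \emph{Analyticity of the
Lyapunov exponents of random products of matrices}, Ergodic Theory Dynam. Systems
46 (2026), 1653--1679.

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Random Walks on Reductive Groups},
Springer, 2016.

\bibitem{BST} J. Bezerra, A. S\'anchez and E. H. Y. Tall, \emph{Analyticity of the
Lyapunov exponents of random products of quasi-periodic cocycles}, Nonlinearity 36
(2023), 3467.

\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, \emph{On an extremal problem for
polynomials in $n$ variables}, Math. USSR Izv. 7 (1973), 345--356.

\bibitem{CDK} A. Cai, P. Duarte and S. Klein, \emph{Analyticity of the Lyapunov
exponents}, arXiv:2612.28389.

\bibitem{DDGK} P. Duarte, M. Dur\~aes, T. Graxinha and S. Klein, \emph{Random 2D
linear cocycles I: dichotomic behavior}, arXiv:2503.21050.

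\bibitem{FK} H. Furstenberg and Y. Kifer, \emph{Random matrix products and
measures on projective spaces}, Israel J. Math. 46 (1983), 12--32.

\bibitem{GM} I. Ya. Gol'dsheid and G. A. Margulis, \emph{Lyapunov indices of a
product of random matrices}, Russian Math. Surveys 44:5 (1989), 11--71.

\bibitem{Go} S. Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic
spaces without moment conditions}, Tunisian J. Math. 4 (2022), 635--671.

\bibitem{He} H. Hennion, \emph{Loi des grands nombres et perturbations pour des
produits r\'eductibles de matrices al\'eatoires ind\'ependantes}, Z. Wahrsch.
Verw. Gebiete 67 (1984), 265--278.

\bibitem{LR} R. Lima and M. Rahibe, \emph{Exact Lyapunov exponent for infinite
products of random matrices}, arXiv:chao-dyn/9407013.

\bibitem{LV} Y. Liu and M. Viana, \emph{Regularity of Lyapunov exponents at
one-point Lyapunov spectra: the semisimple case}, arXiv:2605.16718.

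\bibitem{Mo} G. D. Mostow, \emph{Self-adjoint groups}, Ann. of Math. 62 (1955),
44--55.

\bibitem{Pen} A. P\'eneau, \emph{Limit theorems for a strongly irreducible product
of independent random matrices under optimal moment assumptions},
arXiv:2402.05751.

\bibitem{P91} Y. Peres, \emph{Analytic dependence of Lyapunov exponents on
transition probabilities}, in Lyapunov Exponents (Oberwolfach, 1990), Lecture
Notes in Math. 1486, Springer, 1991, 64--80.

\bibitem{P92} Y. Peres, \emph{Domains of analytic continuation for the top
Lyapunov exponent}, Ann. Inst. H. Poincar\'e Probab. Statist. 28 (1992), 131--148.

\bibitem{Ru} D. Ruelle, \emph{Analycity properties of the characteristic exponents
of random matrix products}, Adv. Math. 32 (1979), 68--80.

\bibitem{Ta} E. H. Y. Tall, \emph{Analyticity of Lyapunov exponents for mixed
Markov quasi-periodic cocycles}, arXiv:2608.01569.

\bibitem{Th} A. Thiam, \emph{Quantitative analyticity for Lyapunov exponents of
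random products of matrices with explicit polydiscs and Cauchy coefficient
bounds}, arXiv:2604.25168.

\end{thebibliography}

\end{document}
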